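\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\spn}{span}

\def\bC{{\mathbb{C}}}
\def\bR{{\mathbb{R}}}
\def\bZ{{\mathbb{Z}}}
\def\bP{{\mathbb{P}}}
\def\bQ{{\mathbb{Q}}}
\def\cD{{\mathcal{D}}}

\begin{document}

\title[Density of Oka K3 surfaces]{Density of Oka K3 surfaces without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
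We give a short proof of a theorem of Xie and Zhao: in the base of a local Kuranishi family of K3 surfaces, the Oka fibers form a dense $G_\delta$ set, and so do the Oka fibers with trivial N\'eron--Severi group. Two explicit sprays show that a K3 surface with N\'eron--Severi lattice $U(2)$ is Oka, and an elementary lattice computation shows that such surfaces occur densely in every Kuranishi family. Neither Ratner's theory nor the global Torelli theorem is needed. The same spray criterion also recovers the density of Oka periods in the Kummer period domain.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold $Y$ is called \emph{Oka} when, for all $n$, holomorphic maps to $Y$ defined near a compact convex subset of $\bC^n$ are uniform limits on that subset of holomorphic maps $\bC^n\to Y$ \cite{Forstneric2006}. Since Gromov's paper \cite{Gromov}, the usual way to verify this property has been to construct holomorphic sprays. We refer to \cite{ForstnericBook} for the general theory.

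The Oka problem for K3 surfaces was posed by Forstneri\v c and L\'arusson \cite[Problem~C]{FL2011}, who later showed that Kummer surfaces are strongly dominable \cite[Cor.~3]{FL2014}. Xie and Zhao \cite{XZ} found the first Oka K3 surfaces and proved that they are generic in the sense of Baire. The purpose of this note is to give a simpler proof of their theorem.

A \emph{local Kuranishi family} of a K3 surface $X_0$ is a proper holomorphic submersion $\mathcal X\to B$ onto a connected complex manifold, with fiber $X_0$ over a point $0\in B$ at which the Kodaira--Spencer map $T_0B\to\coh^1(X_0,T_{X_0})$ is bijective. We write $X_b$ for the fiber over $b$, and $\NS$ for the N\'eron--Severi lattice.

\begin{mainthm}[{Xie--Zhao \cite[Th.~A]{XZ}}]\label{main:kuranishi}
For any local Kuranishi family $\mathcal X\to B$ of a K3 surface, each of the sets
\[
B_{\mathrm{Oka}}=\{b\in B\mid X_b\text{ is Oka}\},\qquad
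\{b\in B_{\mathrm{Oka}}\mid \NS(X_b)=0\}
\]
is a dense $G_\delta$ in $B$.
\end{mainthm}

The proof in \cite{XZ} first shows that smooth $(2,2,2)$ surfaces in $(\bP^1)^3$ are Oka. It then realizes the Fermat quartic as such a surface and deforms it until its period is totally irrational. Verbitsky's orbit closure theorem \cite{Verbitsky}, which rests on Ratner's theorem \cite{Ratner}, and the global Torelli theorem then place copies of this one surface densely in $B$.

Two later preprints also lead to Theorem~\ref{main:kuranishi}. OpenAI \cite{OpenAI} proves the stronger result that all K3 surfaces are Oka, using a new approximation theory, a sewing theorem for chains of annuli, and again Ratner's theorem. Building on that approximation theory, An, Du, Guo, Wang and Xie \cite{ADGWX} prove that strongly dominable manifolds are Oka. Together with \cite{FL2014} and the classical density of Kummer surfaces, this gives the density of $B_{\mathrm{Oka}}$ as well, but the work then lies in the long analytic proof of their characterization. We use neither preprint.

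Our observation is that no single surface needs to have a dense orbit. The K3 surfaces whose N\'eron--Severi lattice is $U(2)$, with Gram matrix $\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$, are dense in $B$ for an elementary reason, and every one of them satisfies the following criterion.

\begin{mainthm}\label{main:criterion}
Let $X$ be a compact connected complex surface with a nowhere vanishing holomorphic $2$-form. Suppose that there are holomorphic maps $f_1,\ldots,f_k:X\to\bP^1$ such that
\begin{enumerate}
\item[(i)] at each point of $X$, some $df_i$ is nonzero;
\item[(ii)] on each irreducible curve in $X$, some $f_i$ is nonconstant.
\end{enumerate}
Then $X$ is Oka.
\end{mainthm}

The ideas behind Theorem~\ref{main:criterion} are due to Xie and Zhao. It could be deduced from their dynamical criterion \cite[Prop.~3.6]{XZ}, which they apply to double covers of $\bP^1\times\bP^1$ in \cite[Cor.~3.7]{XZ}; our $U(2)$ surfaces are such double covers. We give a direct and shorter proof, and no result of \cite{XZ} is assumed.

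The theorem also has a form in terms of periods; see \cite{Huybrechts} for background. Let $\Lambda=3U\oplus2E_8(-1)$ be the K3 lattice, which is even and unimodular of signature $(3,19)$. The \emph{period domain} $\cD$ consists of the oriented positive definite planes in $\Lambda_\bR$. A \emph{marking} is an isometry $\coh^2(X,\bZ)\simeq\Lambda$. The \emph{period} of a marked K3 surface is the plane $P\in\cD$ spanned by the real and imaginary parts of the class of a nonzero holomorphic $2$-form, and the marking identifies $\NS(X)$ with $\Lambda\cap P^\perp$. For a primitive sublattice $N\subset\Lambda$, put
\[
\cD_N=\{P\in\cD\mid P\perp N\},\qquad
\cD_N^\circ=\{P\in\cD\mid \Lambda\cap P^\perp=N\}.
\]
The Kummer surface $\Kum(A)$ of a complex two-torus $A$ is the minimal resolution of $A/\{\pm1\}$. The \emph{Kummer lattice} $K$ is the primitive closure in $\coh^2(\Kum(A),\bZ)$ of the span of the sixteen exceptional curves. We fix a primitive embedding $K\subset\Lambda$.

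\begin{mainthm}[{Xie--Zhao \cite[Th.~E]{XZ}}]\label{main:period}
Denote by $\mathcal O\subset\cD$ the set of periods of marked Oka K3 surfaces. For $N=0$ and for $N=K$, both $\mathcal O\cap\cD_N$ and $\mathcal O\cap\cD_N^\circ$ are dense $G_\delta$ sets in $\cD_N$. There are Oka Kummer surfaces which are projective, and others which are not.
\end{mainthm}

The separate results of \cite{XZ} on Enriques surfaces and on manifolds of higher dimension are not discussed here.

\section{Strategy and plan}

In Section~\ref{sec:sprays} we prove Theorem~\ref{main:criterion}. The $2$-form produces a flow along the fibers of each $f_i$, which gives one spray. To get a second, we flow to a point where another fibration is transverse, spray along that fibration, and flow back. The first fibration does not see the return trip, so transversality is retained with no computation. This replaces the induction and the tangent space calculation in \cite[Prop.~3.6]{XZ}.

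In Section~\ref{sec:U2} we check the criterion when $\NS(X)\simeq U(2)$. Riemann--Roch provides two pencils. They have no common critical point because their members meet with total multiplicity $2$.

In Section~\ref{sec:periods} we write down primitive copies of $U(2)$ in $\Lambda$ which are orthogonal to periods as close as we like to a given one. This step replaces the Fermat quartic, its deformation and the ergodic theory. It is modeled on the classical proof that Kummer periods are dense, which goes back to \cite{PSS}; see also \cite[Prop.~4.11]{HuybrechtsModuli}. Theorem~\ref{main:kuranishi} follows. Apart from textbook material, its proof uses two general results of Oka theory, Theorems~\ref{thm:kusakabe} and~\ref{thm:larusson} below, both of which are also used in \cite{XZ}.

Section~\ref{sec:kummer} proves Theorem~\ref{main:period}. It is not needed for Theorem~\ref{main:kuranishi}, and it is the only place where the global Torelli theorem appears.

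\section{Fibrations and sprays}\label{sec:sprays}

A \emph{spray over} a holomorphic map $h:S\to X$ is a holomorphic map $H:S\times\bC^n\to X$ with $H(\cdot,0)=h$. We will only need $n=1$.

\begin{thm}[{Kusakabe \cite[Cor.~4.1]{Kusakabe}}]\label{thm:kusakabe}
A connected complex manifold $X$ is Oka if and only if the following holds. For every Stein manifold $S$, every holomorphic map $h:S\to X$ and every $s_0\in S$, there are finitely many sprays $H_j$ over $h$ such that the images of the partial differentials $\partial_tH_j(s_0,0)$ together span $T_{h(s_0)}X$.
\end{thm}

We also use a standard consequence of Cartan's theorem~B: given a holomorphic line bundle on a Stein manifold, every holomorphic section over a closed complex submanifold, for instance a point, extends to a global section.

\subsection{Flows along the fibers}
Let $X$ be a compact complex surface with a nowhere vanishing holomorphic $2$-form $\sigma$. For a holomorphic map $f:X\to\bP^1$, let $L_f=f^*T^*_{\bP^1}$. Its points are the pairs $(x,\lambda)$ with $\lambda\in T^*_{f(x)}\bP^1$. The following construction is that of \cite[\S\S~3.1--3.2]{XZ}.

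\begin{lem}\label{lem:flow}
There is a holomorphic map $L_f\to X$, written $(x,\lambda)\mapsto\lambda\cdot x$, with
\[
f(\lambda\cdot x)=f(x),\qquad 0\cdot x=x,\qquad
\mu\cdot(\lambda\cdot x)=(\lambda+\mu)\cdot x.
\]
If $\lambda\neq0$ and $df_x\neq0$, the derivative of $t\mapsto(t\lambda)\cdot x$ at $t=0$ spans $\ker df_x$.
\end{lem}

\begin{proof}
Let $z$ be a coordinate on a disc $\Delta\subset\bP^1$, and define a holomorphic vector field $V$ on $f^{-1}(\Delta)$ by $\sigma(V,\cdot)=f^*dz$. It vanishes exactly where $df$ does, and $V(z\circ f)=\sigma(V,V)=0$. Its trajectories therefore stay in the fibers of $f$, which are compact, so its flow $\varphi_c$ exists for all $c\in\bC$. Set $(c\,dz)\cdot x=\varphi_c(x)$. If $w$ is another coordinate and $dw=u\,dz$, then $V$ is replaced by $(u\circ f)V$. As $u\circ f$ is constant on trajectories, the new flow at time $c$ sends $x$ to $\varphi_{cu(f(x))}(x)$. Thus $\lambda\cdot x$ does not depend on the coordinate. The stated properties are those of the flow of $V$.
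\end{proof}

Given a holomorphic map $h:S\to X$ and a holomorphic section $p$ of $h^*L_f$, define a holomorphic map $p\cdot h:S\to X$ by $s\mapsto p(s)\cdot h(s)$. Lemma~\ref{lem:flow} gives
\begin{equation}\label{eq:action}
f\circ(p\cdot h)=f\circ h,\qquad
(p\cdot h)^*L_f=h^*L_f,\qquad
(-p)\cdot(p\cdot h)=h.
\end{equation}

\subsection{The Oka criterion}

\begin{proof}[Proof of Theorem~\ref{main:criterion}]
Let $S$, $h$, $s_0$ be as in Theorem~\ref{thm:kusakabe}, and put $x=h(s_0)$. By (i), one of the given maps, call it $f$, has $df_x\neq0$. The fiber of $f$ is then smooth at $x$; let $C$ be its irreducible component through $x$. By (ii), one of the given maps, call it $g$, is nonconstant on $C$. So at all points $y\neq x$ of $C$ close to $x$,
\begin{equation}\label{eq:transverse}
\ker df_y\ \text{ and }\ \ker dg_y\ \text{ are distinct lines in }T_yX.
\end{equation}
By Lemma~\ref{lem:flow}, the map $\lambda\mapsto\lambda\cdot x$ parametrizes $C$ near $x$. Fix a small $\lambda\neq0$ in $T^*_{f(x)}\bP^1$ such that $y=\lambda\cdot x$ satisfies \eqref{eq:transverse}.

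Choose a section $p$ of $h^*L_f$ with $p(s_0)=\lambda$. Then
\[
H_1(s,t)=(t\,p(s))\cdot h(s)
\]
is a spray over $h$, and $\partial_tH_1(s_0,0)$ spans $\ker df_x$.

The map $h_1=p\cdot h$ sends $s_0$ to $y$. Choose a section $q$ of $h_1^*L_g$ with $q(s_0)\neq0$ and, using the flow of $g$, put
\[
G(s,t)=(t\,q(s))\cdot h_1(s).
\]
The vector $\partial_tG(s_0,0)$ spans $\ker dg_y$, so $\partial_t(f\circ G)(s_0,0)\neq0$ by \eqref{eq:transverse}. The restriction of $G^*L_f$ to $S\times\{0\}$ is $h_1^*L_f=h^*L_f$. Hence $p$ extends to a section $\tilde p$ of $G^*L_f$ on the Stein manifold $S\times\bC$. Using the flow of $f$ again, put
\[
H_2=(-\tilde p)\cdot G:S\times\bC\to X.
\]
By \eqref{eq:action} we have $H_2(\cdot,0)=h$ and $f\circ H_2=f\circ G$. Thus $H_2$ is a spray over $h$ with $\partial_tH_2(s_0,0)\notin\ker df_x$. The derivatives of $H_1$ and $H_2$ span $T_xX$, and Theorem~\ref{thm:kusakabe} applies.
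\end{proof}

\section{K3 surfaces with two pencils}\label{sec:U2}

On a K3 surface $X$, the first Chern class identifies $\Pic(X)$ with $\NS(X)$. Every irreducible curve $C$ has $C^2\geq-2$ by adjunction, and $h^0(F)+h^0(-F)\geq2+F^2/2$ for all $F\in\Pic(X)$ by Riemann--Roch and Serre duality \cite[Ch.~1--2]{Huybrechts}.

\begin{prop}\label{prop:U2}
A K3 surface $X$ with $\NS(X)\simeq U(2)$ is Oka.
\end{prop}

\begin{proof}
Let $F_1,F_2$ be a basis of $\NS(X)$ with $F_1^2=F_2^2=0$ and $F_1F_2=2$. All squares in $\NS(X)$ are divisible by $4$, so every irreducible curve has $C^2\geq0$. Consequently any two effective divisors have nonnegative intersection.

We have $h^0(F_i)+h^0(-F_i)\geq2$. After changing the signs of both $F_i$ if necessary, $F_1$ is effective. Then $-F_2$ is not effective, since $F_1(-F_2)<0$, and so $h^0(F_2)\geq2$. In the same way $h^0(F_1)\geq2$.

Intersecting with $F_1$ and $F_2$ shows that the class of any irreducible curve is $aF_1+bF_2$ with $a,b\geq0$. Moreover $(a,b)\neq(0,0)$, because a curve has nontrivial line bundle. Hence every member of $|F_i|$ is reduced and irreducible. Distinct members are disjoint, as $F_i^2=0$. Two independent sections of $F_i$ therefore define a holomorphic map $f_i:X\to\bP^1$ whose fibers, as divisors, belong to $|F_i|$.

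Let $C_1$ and $C_2$ be the fibers of $f_1$ and $f_2$ through a point $x$. They are irreducible and have different classes, so they have no common component. This gives condition (ii) of Theorem~\ref{main:criterion}. If $df_1$ and $df_2$ both vanished at $x$, then both curves would have multiplicity at least $2$ at $x$, and we would get $2=C_1C_2\geq4$. This gives condition (i).
\end{proof}

\section{Period domain and density}\label{sec:periods}

\subsection{Periods with prescribed lattice}

\begin{lem}\label{lem:baire}
For every primitive sublattice $N\subset\Lambda$, the set $\cD_N^\circ$ is a dense $G_\delta$ in $\cD_N$.
\end{lem}

\begin{proof}
The set $\cD_N$ is open in the Grassmannian of oriented planes in $N_\bR^\perp$. A vector $v\in\Lambda\setminus N$ does not lie in $N_\bR$, by primitivity, so $v^\perp$ cuts $N_\bR^\perp$ in a hyperplane. The planes contained in this hyperplane form a closed nowhere dense set. Removing these countably many sets from $\cD_N$ leaves $\cD_N^\circ$, and Baire's theorem applies.
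\end{proof}

\begin{prop}\label{prop:dense}
Every nonempty open set $W\subset\cD$ contains a period $P$ with $\Lambda\cap P^\perp\simeq U(2)$.
\end{prop}

\begin{proof}
Call a linear subspace $V\subset\Lambda_\bR$ \emph{admissible} if it is orthogonal to some $P\in W$. This is an open condition on subspaces of a given dimension. Indeed, if $V'$ is close to $V$, then $V'^\perp=\gamma(V^\perp)$ for some $\gamma\in\GL(\Lambda_\bR)$ close to the identity, and $\gamma(P)$ lies in $W$ and is orthogonal to $V'$. By Lemma~\ref{lem:baire}, it suffices to find a primitive sublattice $N\simeq U(2)$ such that $N_\bR$ is admissible.

For $P\in W$, the space $P^\perp$ has signature $(1,19)$, so there is an admissible isotropic line. The quadric of isotropic lines has a rational point, since $U\subset\Lambda$, and stereographic projection from that point shows that its rational points are dense among its real points. So there is a primitive isotropic vector $e\in\Lambda$ with $\bR e$ admissible.

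As $\Lambda$ is unimodular, there is $e'\in\Lambda$ with $e\cdot e'=1$. Subtracting $\frac12(e')^2e$ from $e'$, we may assume $(e')^2=0$. Then
\[
\Lambda=\bZ e\oplus\bZ e'\oplus M,\qquad M=\Lambda\cap\{e,e'\}^\perp,
\]
where $M$ is even of rank $20$. Take $P\in W$ orthogonal to $e$. Since $M_\bR\cap P^\perp\neq0$, there is a nonzero $a\in M_\bR$ such that $\spn_\bR(e,a)$ is admissible. By openness we may take $a$ rational, and after scaling, $a\in M$.

Next choose $b\in M\setminus2M$ with $b^2\equiv0\pmod4$. To see that it exists, take $u,v\in M$ which are independent modulo $2M$ and have $u\cdot v$ even. Then $(u+v)^2\equiv u^2+v^2\pmod 4$, so one of $u$, $v$, $u+v$ will do.

For $n\geq1$, the vector $b_n=b+2na$ again lies in $M\setminus2M$ and has square divisible by $4$. Put
\[
e_n=2e'+b_n-\tfrac14b_n^2\,e\in\Lambda,\qquad N_n=\bZ e+\bZ e_n.
\]
Then $e^2=e_n^2=0$ and $e\cdot e_n=2$, so $N_n\simeq U(2)$. The image $2e'+b_n$ of $e_n$ in $\Lambda/\bZ e\simeq\bZ e'\oplus M$ is primitive because $b_n\notin2M$. Hence $N_n$ is primitive in $\Lambda$. Finally,
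\[
(N_n)_\bR=\spn_\bR\Bigl(e,\ a+\frac{2e'+b}{2n}\Bigr)\longrightarrow\spn_\bR(e,a)
\qquad(n\to\infty),
\]
so $(N_n)_\bR$ is admissible for large $n$.
\end{proof}

\subsection{Kuranishi families}

\begin{thm}[{L\'arusson \cite[Cor.~8]{Larusson}}]\label{thm:larusson}
For a proper holomorphic submersion onto a complex manifold $B$, the points with Oka fiber form a $G_\delta$ subset of $B$.
\end{thm}

A subset of a manifold is a $G_\delta$ exactly when its complement is $\sigma$-compact. As manifolds are second countable, being a dense $G_\delta$ is therefore a local property.

\begin{proof}[Proof of Theorem~\ref{main:kuranishi}]
All the fibers are K3 surfaces. Over any coordinate ball $B'\subset B$ the family can be marked, which gives a holomorphic period map $\per:B'\to\cD$. By the local Torelli theorem \cite[Ch.~6, \S~2]{Huybrechts}, its differential is bijective exactly where the Kodaira--Spencer map is. The points where this fails thus form an analytic subset of $B$, which misses $0$ and so is nowhere dense. Therefore $\per$ sends nonempty open sets to sets with nonempty interior, and the preimage under $\per$ of a dense set is dense in $B'$.

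By Prop.~\ref{prop:dense}, the points $b$ with $\NS(X_b)\simeq U(2)$ are dense in $B$. They lie in $B_{\mathrm{Oka}}$ by Prop.~\ref{prop:U2}. With Theorem~\ref{thm:larusson}, this shows that $B_{\mathrm{Oka}}$ is a dense $G_\delta$.

The set $\{b\in B\mid\NS(X_b)=0\}$ meets each ball $B'$ in $\per^{-1}(\cD_0^\circ)$. It is thus a dense $G_\delta$ by Lemma~\ref{lem:baire} with $N=0$. By Baire's theorem, so is its intersection with $B_{\mathrm{Oka}}$.
\end{proof}

\section{Kummer surfaces}\label{sec:kummer}

\subsection{Products of elliptic curves}
The curves and fibrations in the next proof are classical; see \cite{Oguiso}.

\begin{prop}\label{prop:kummer}
For any elliptic curves $E$ and $E'$, the surface $X=\Kum(E\times E')$ is Oka.
\end{prop}

\begin{proof}
The projections induce maps $f:X\to E/\{\pm1\}\simeq\bP^1$ and $f':X\to E'/\{\pm1\}\simeq\bP^1$. Let $a_i\in E$ and $a'_j\in E'$, $1\leq i,j\leq4$, be the $2$-torsion points. Let $R_{ij}$ be the exceptional curve over $(a_i,a'_j)$, and let $C_i$ and $C'_j$ be the strict transforms of the images of $\{a_i\}\times E'$ and $E\times\{a'_j\}$.

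Away from the $R_{ij}$, the surface $X$ is locally isomorphic to $E\times E'$. If $u,u'$ are flat coordinates centered at $a_i,a'_j$, a neighborhood of $R_{ij}$ is covered by the chart $(z,w)=(u^2,u'/u)$ and the symmetric one. In the first chart
\[
f=z,\qquad f'=zw^2,\qquad R_{ij}=\{z=0\},\qquad C'_j=\{w=0\}.
\]
It follows that the eight curves $C_i$, $C'_j$ are pairwise disjoint, and that $R_{ij}$ meets $C_i$, $C'_j$ and none of the other six. The critical sets of $f$ and $f'$ are $\bigcup_iC_i$ and $\bigcup_jC'_j$, so condition (i) of Theorem~\ref{main:criterion} holds. The fiber classes $F$ and $F'$ of $f$ and $f'$ satisfy, for all $i$ and $j$,
\begin{equation}\label{eq:fibers}
F\sim2C_i+\sum_{l}R_{il},\qquad F'\sim2C'_j+\sum_{l}R_{lj}.
\end{equation}

Since $(E\times E')/\{\pm1\}\to\bP^1\times\bP^1$ is finite, only the $R_{ij}$ are contracted by both $f$ and $f'$. To obtain (ii), it remains to find for each $R_{ij}$ a holomorphic map $X\to\bP^1$ which is nonconstant on it. After renumbering, consider $R_{13}$. Put $I=\{1,2\}$, $J=\{3,4\}$ and
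\[
Z_I=\sum_{i\in I}(C_i+C'_i)+\sum_{i,j\in I}R_{ij},\qquad
Z_J=\sum_{i\in J}(C_i+C'_i)+\sum_{i,j\in J}R_{ij}.
\]
Summing \eqref{eq:fibers} over the indices in $I$, or over those in $J$, gives
\[
2Z_I\sim2F+2F'-\sum_{i\in I,\,j\in J}(R_{ij}+R_{ji})\sim2Z_J.
\]
As $\Pic(X)$ is torsion free, $Z_I\sim Z_J$. These two divisors are disjoint, so they are the zero and pole divisors of a holomorphic map $X\to\bP^1$. The curve $R_{13}$ meets both $C_1\subset Z_I$ and $C'_3\subset Z_J$, so this map is nonconstant on it.
\end{proof}

\subsection{The Kummer period domain}
We use three classical results.
\begin{enumerate}
\item[(a)] Every $P\in\cD$ is the period of a marked K3 surface, and the underlying surface is unique up to isomorphism \cite[Ch.~7]{Huybrechts}.
\item[(b)] A K3 surface whose N\'eron--Severi lattice contains a primitive copy of $K$ is a Kummer surface \cite[Th.~3]{Nikulin}.
\item[(c)] A complex two-torus of Picard number $4$ is isomorphic to a product of two elliptic curves \cite{ShiodaMitani}.
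\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main:period}]
By (a) and the local Torelli theorem, each point of $\cD$ has a neighborhood which the period map identifies with the base $B$ of a local Kuranishi family, in such a way that $\mathcal O$ corresponds to $B_{\mathrm{Oka}}$. So $\mathcal O$ is a dense $G_\delta$ in $\cD=\cD_0$ by Theorem~\ref{main:kuranishi}, and $\mathcal O\cap\cD_K$ is a $G_\delta$ in $\cD_K$.

Since $K_\bR^\perp$ is defined over $\bQ$, the planes defined over $\bQ$ are dense in $\cD_K$. A K3 surface with such a period has Picard number $20$, and by (b) it is of the form $\Kum(A)$. The Picard number of $\Kum(A)$ exceeds that of $A$ by $16$, so $A$ is a product of elliptic curves by (c). By Prop.~\ref{prop:kummer} the surface is Oka. Hence $\mathcal O\cap\cD_K$ is dense in $\cD_K$.

The assertions about $\mathcal O\cap\cD_N^\circ$ now follow from Lemma~\ref{lem:baire} and Baire's theorem. The surfaces of Prop.~\ref{prop:kummer} are projective. Those with period in $\mathcal O\cap\cD_K^\circ$ are Kummer by (b), and they are not projective because $K$ is negative definite.
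\end{proof}

\section*{AI usage}
This note was written by an AI language model.

\begin{thebibliography}{99}

\bibitem{ADGWX}
S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie, \emph{A local approximation characterization of Oka manifolds} (also titled \emph{Local characterizations of Oka manifolds}), arXiv:2610.10475, 2026.

\bibitem{Forstneric2006}
F.~Forstneri\v c, \emph{Runge approximation on convex sets implies the Oka property}, Ann. of Math. (2) \textbf{163} (2006), 689--707.

\bibitem{ForstnericBook}
F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{FL2011}
F.~Forstneri\v c and F.~L\'arusson, \emph{Survey of Oka theory}, New York J. Math. \textbf{17A} (2011), 11--38.

\bibitem{FL2014}
F.~Forstneri\v c and F.~L\'arusson, \emph{Holomorphic flexibility properties of compact complex surfaces}, Int. Math. Res. Not. (2014), no.~13, 3714--3734.

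\bibitem{Gromov}
M.~Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{HuybrechtsModuli}
D.~Huybrechts, \emph{Moduli spaces of hyperk\"ahler manifolds and mirror symmetry}, arXiv:math/0210219, 2002.

\bibitem{Huybrechts}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{Kusakabe}
Y.~Kusakabe, \emph{Elliptic characterization and localization of Oka manifolds}, Indiana Univ. Math. J. \textbf{70} (2021), 1039--1054.

\bibitem{Larusson}
F.~L\'arusson, \emph{Deformations of Oka manifolds}, Math. Z. \textbf{272} (2012), 1051--1058.

\bibitem{Nikulin}
V.~V.~Nikulin, \emph{On Kummer surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 278--293.

\bibitem{Oguiso}
K.~Oguiso, \emph{On Jacobian fibrations on the Kummer surfaces of the product of non-isogenous elliptic curves}, J. Math. Soc. Japan \textbf{41} (1989), 651--680.

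\bibitem{OpenAI}
OpenAI, \emph{Every complex K3 surface is Oka}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

\bibitem{PSS}
I.~I.~Piatetski-Shapiro and I.~R.~Shafarevich, \emph{A Torelli theorem for algebraic surfaces of type K3}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 530--572.

\bibitem{Ratner}
M.~Ratner, \emph{Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem{ShiodaMitani}
T.~Shioda and N.~Mitani, \emph{Singular abelian surfaces and binary quadratic forms}, Classification of algebraic varieties and compact complex manifolds, Lecture Notes in Math., vol.~412, Springer, 1974, pp.~259--287.

\bibitem{Verbitsky}
M.~Verbitsky, \emph{Ergodic complex structures on hyperk\"ahler manifolds: an erratum}, arXiv:1708.05802, 2017.

\bibitem{XZ}
S.-Y.~Xie and S.~Zhao, \emph{Periods of Oka K3 surfaces are dense}, arXiv:2608.24392, 2026.

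\end{thebibliography}

\end{document}
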